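\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Fi}{F_{\infty}}
\newcommand{\FS}{F_{\Sigma}}
\newcommand{\GS}{G_{\Sigma}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Iwasawa invariants from the residual representation}
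\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix an odd prime $p$, a number field $F$, and a reductive group $\G$ over
the ring of integers $\O_{0}$ of a $p$-adic field with finite residue field
$k$. Consider a continuous representation
$$\rhob : G_{F} \to \G(k)$$
which carries the decomposition group $G_{v}$ at each $v \mid p$ into a
Borel subgroup $\B_{v}$. Weston \cite{Weston} proved that, once one
$\mu$-invariant vanishes, the Iwasawa invariants of the nearly ordinary
deformations of $\rhob$ are governed by $\rhob$ and by their ramification
away from $p$. We derive this theorem from a dimension count for the
residual representation.

We keep the setting of \cite{Weston}. Choose an algebraic representation
$r : \G \to \GL_{n}$ and Borel subgroups
$\tilde{\B}_{v} \supseteq r(\B_{v})$ of $\GL_{n}$, all over $\O_{0}$. Write
$\Delta$ for the space of $r \circ \rhob$, put
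$\Delta^{*} = \Hom(\Delta,\mu_{p})$, and let $\tau_{v}$ be complex
conjugation at a real place $v$. The standing hypotheses are that
\begin{equation} \label{eq:crit}
\sum_{v \text{ real}} \dim_{k} \Delta^{\tau_{v}=-1}
+ \sum_{v \text{ complex}} n = [F:\Q] \cdot c
\end{equation}
for an integer $c$, and that
\begin{equation} \label{eq:h0}
H^{0}(F,\Delta) = H^{0}(F,\Delta^{*}) = 0.
\end{equation}

Let $\H$ be the set of finitely ramified nearly ordinary deformations
$\rho : G_{F} \to \G(\O)$ of $\rhob$, where $\O$ ranges over the rings of
integers of finite totally ramified extensions $K$ of $\O_{0}[1/p]$. Each
$\rho \in \H$ has a Selmer group $\Sel(\Fi,\rho,r)$ over the cyclotomic
$\Zp$-extension $\Fi/F$; the definitions are recalled in
Sections~\ref{s12} and~\ref{s31}. One writes $\mu(\rho,r)=0$ when this group
is cofinitely generated over $\O$, and $\lambda(\rho,r)$ is then its
$\O$-corank. If $V$ is the $K$-representation given by $r \circ \rho$ and
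$v \nmid p$ is a finite place, put
$$\delta_{v}(\rho,r) = \sum_{w \mid v}
\bigl( \mult_{\omega} \Delta_{I_{w}} - \mult_{\omega} V_{I_{w}} \bigr).$$
Here $w$ is a place of $\Fi$, the subscript $I_{w}$ denotes inertia
coinvariants, and $\mult_{\omega}$ counts occurrences of the Teichm\"uller
character $\omega$ of $G_{w}/I_{w}$. Weston's theorem concerns the subset
$\H(r) \subseteq \H$ on which the Selmer group is cotorsion over the Iwasawa
algebra and certain local invariants at $p$ are divisible.

\begin{mthm}[Weston] \label{mt1}
Suppose that some $\rho_{0} \in \H(r)$ has $\mu(\rho_{0},r)=0$. Then every
$\rho \in \H(r)$ has $\mu(\rho,r)=0$, and
$\lambda(\rho,r) - \sum_{v \nmid p} \delta_{v}(\rho,r)$ is constant on $\H(r)$.
\end{mthm}

Our proof uses neither of the conditions defining $\H(r)$, and it identifies
the constant. The definition of the Selmer group applies equally to $\Delta$
and gives a $k$-vector space $\Sel(\Fi,\Delta)$, called the minimal Selmer
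group in \cite{Weston}, which does not involve any deformation.
Theorem~\ref{mt1} is therefore contained in the following statement.

\begin{mthm} \label{mt2}
Let $\rho \in \H$. Then $\mu(\rho,r)=0$ if and only if $\Sel(\Fi,\Delta)$ is
finite, and in that case
$$\lambda(\rho,r) = \dim_{k} \Sel(\Fi,\Delta)
+ \sum_{v \nmid p} \delta_{v}(\rho,r).$$
\end{mthm}

Comparisons of this kind go back to Greenberg and Vatsal \cite{GV} for
elliptic curves and to Emerton, Pollack and Weston \cite{EPW} for Hida
families. Following them, Weston shows that the map defining the Selmer group
is surjective and that its kernel has no proper submodule of finite index.
For this he selects a suitable cyclotomic twist, applies global duality in
every layer of $\Fi/F$, and invokes Greenberg's theorems \cite{Greenberg} on
the structure of $H^{1}$ and $H^{2}$ as Iwasawa modules. He then compares the
local conditions which different deformations induce on $\Delta$. Related
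comparison theorems are due to Hachimori \cite{Hachimori}, Barth \cite{Barth}
and Kidwell \cite{Kidwell}. The residual criterion for $\mu=0$ is familiar,
and Nuccio and Sujatha \cite{NS} express signed $\lambda$-invariants of
elliptic curves as a residual term plus local terms. We have not seen the
texts of \cite{Barth,Hachimori}, and we claim no priority for the statement
of Theorem~\ref{mt2}.

The idea of replacing a Selmer group by a mapping cone comes from
Nekov\'a\v{r}'s Selmer complexes \cite{Nekovar}. The argument closest to ours
that we know is Kataoka's proof of Kida's formula \cite[\S 3]{Kataoka}, which
also rests on the vanishing of an Euler characteristic; Shih and Wang
\cite{SW} use that vanishing for residual Selmer complexes of modular forms.
Kataoka needs perfectness and base change for complexes over the Iwasawa
algebra, global duality for such complexes, and a computation of the torsion
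in Iwasawa cohomology. Our simplification is to do the one global step modulo
the maximal ideal, where the groups to be compared are finite and can be
counted. The only deep inputs are then the two Euler characteristic formulas
and the last terms of the Poitou--Tate sequence, applied once, to finite
modules over $F$ and its completions. We use no structure theory of Iwasawa
modules.

Section~\ref{s1} introduces the cohomology $\Ht^{i}$ of the cone and compares
$\Ht^{1}$ with the Selmer group. Section~\ref{s2} contains the count: if
$\Ht^{1}(\Fi,\Delta)$ is finite, then $\Ht^{2}(\Fi,\Delta)=0$. It follows
that $\Ht^{1}$ of every deformation is divisible with corank
$\dim_{k} \Ht^{1}(\Fi,\Delta)$, and this gives Theorem~\ref{mt2} in
Section~\ref{s3}.

\section{Selmer groups and cones} \label{s1}

\subsection{Galois cohomology} \label{s11}

Let $\O$ be as above, with uniformizer $\pi$. A torsion $\O$-module $N$ is
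zero if $N[\pi]=0$. It is cofinitely generated exactly when $N[\pi]$ is
finite, and then
\begin{equation} \label{eq:corank}
\corank N = \dim_{k} N[\pi] - \dim_{k} N/\pi N.
\end{equation}
All coranks are taken over $\O$.

Fix a finite set $\Sigma$ of places of $F$ including those above $p$ and
$\infty$ and those where $\Delta$ ramifies. Let $\FS$ be the maximal
extension of $F$ unramified outside $\Sigma$, and put $\GS = \Gal(\FS/F)$ and
$\Gamma = \Gal(\Fi/F)$. We write $S$ for the set of finite places in
$\Sigma$, $W$ for the finite set of places of $\Fi$ above $S$, and $W'$ for
the set of $w \in W$ prime to $p$. For a finite place $w$ of $\Fi$, the group
$G_{w}/I_{w}$ has order prime to $p$ if $w \nmid p$. If $w \mid p$, the
residue field is finite and $G_{w}/I_{w} \cong \widehat{\Z}$.

Let $M$ be a finite-dimensional $k$-representation of $G = \GS$, or of
$G = G_{v}$ with $v \in S$. Its cohomology groups are finite, and we put
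$\chi(G,M) = \sum_{i=0}^{2} (-1)^{i} \dim_{k} H^{i}(G,M)$. We use the
following theorems of Tate and Poitou
\cite[(7.1.8), (7.3.1), (8.7.4), (8.6.10)]{NSW}, stated for odd $p$.
\begin{itemize}
\item[(T1)] The group $G_{v}$ has $p$-cohomological dimension $2$. The number
$\chi(G_{v},M)$ is $-[F_{v}:\Qp] \dim_{k} M$ if $v \mid p$, and is $0$
otherwise.
\item[(T2)] $\chi(\GS,M) = - \sum_{v \text{ real}} \dim_{k} M^{\tau_{v}=-1}
- \sum_{v \text{ complex}} \dim_{k} M$.
\item[(T3)] The cokernel of
$H^{2}(\GS,M) \to \bigoplus_{v \in S} H^{2}(G_{v},M)$ is dual to
$H^{0}(F,M^{*})$.
\end{itemize}

\subsection{Selmer groups} \label{s12}

By a {\it filtered module} we mean a discrete torsion $\O[\GS]$-module $M$
together with an $\O[G_{v}]$-quotient $M_{v}^{-}$ for each $v \mid p$. For
the other $v \in S$ we put $M_{v}^{-} = M$. Conjugation transports
$M_{v}^{-}$ to a $G_{w}$-quotient $M_{w}^{-}$ of $M$ for each $w \mid v$. A
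sequence of filtered modules is {\it exact} if it is exact on the underlying
modules and on each of these quotients. We regard $\Delta$ as a filtered
module by taking for $\Delta_{v}^{-}$, when $v \mid p$, the $c$-dimensional
quotient in the flag fixed by $\tilde{\B}_{v}$.

The Selmer group $\Sel(\Fi,M)$ of a filtered module is the kernel of
$$H^{1}(\FS/\Fi,M) \to \bigoplus_{w \in W'} H^{1}(G_{w},M) \oplus
\bigoplus_{w \mid p} H^{1}(I_{w},M_{w}^{-}).$$
It does not change when $\Sigma$ is enlarged. Indeed, at a finite place
$w \nmid p$ a class is unramified if and only if it is locally trivial,
because $G_{w}/I_{w}$ has order prime to $p$.

\subsection{The cone} \label{s13}

Let $C^{\bullet}$ denote continuous cochains, and let $\res$ be restriction
to the groups $G_{v}$ followed by projection to $M_{v}^{-}$. Define
$\Ht^{i}(F,M)$ as the cohomology of the complex whose term of degree $i$ is
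$$C^{i}(\GS,M) \oplus \bigoplus_{v \in S} C^{i-1}(G_{v},M_{v}^{-}),
\qquad d(x,y) = (dx,\res x - dy).$$
This complex is an exact functor of $M$, so short exact sequences of filtered
modules give long exact sequences. By construction there is also an exact
sequence
\begin{equation} \label{eq:cone}
\cdots \to \Ht^{i}(F,M) \to H^{i}(\GS,M) \to
\bigoplus_{v \in S} H^{i}(G_{v},M_{v}^{-}) \to \Ht^{i+1}(F,M) \to \cdots
\end{equation}
which begins with $0 \to \Ht^{0}(F,M)$.

To pass to $\Fi$, let $M_{\infty}$ be the module of locally constant
functions $f : \Gamma \to M$, with action $(gf)(x) = g \cdot f(g^{-1}x)$ and
with quotients $(M_{v}^{-})_{\infty}$. The functor $M \mapsto M_{\infty}$ is
exact, and we set
$$\Ht^{i}(\Fi,M) = \Ht^{i}(F,M_{\infty}).$$
The $G_{v}$-orbits on $\Gamma$ correspond to the places $w \mid v$. Shapiro's
lemma, applied to $\GS$ and to each of these orbits, therefore turns
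\eqref{eq:cone} for $M_{\infty}$ into
\begin{equation} \label{eq:coneinf}
\cdots \to \Ht^{i}(\Fi,M) \to H^{i}(\FS/\Fi,M) \xrightarrow{\res}
\bigoplus_{w \in W} H^{i}(G_{w},M_{w}^{-}) \to \cdots.
\end{equation}
In particular, $\Ht^{0}(\Fi,M)$ is a submodule of $H^{0}(\Fi,M)$.

The next lemma is a form of the usual comparison between Selmer complexes and
Greenberg's Selmer groups; cf.\ \cite[\S 9.6]{Nekovar}.

\begin{lemma} \label{lemma:compare}
Let $M$ be a filtered module which is cofinitely generated over $\O$ and has
$H^{0}(\Fi,M)=0$.
\begin{enumerate}
\item[(a)] $\Sel(\Fi,M)$ is cofinitely generated over $\O$ if and only if
$\Ht^{1}(\Fi,M)$ is.
\item[(b)] If they are, and if $\Ht^{2}(\Fi,M)=0$, then
$$\corank \Ht^{1}(\Fi,M) = \corank \Sel(\Fi,M)
+ \sum_{w \in W'} \corank M^{G_{w}}.$$
When $\pi M=0$, this also holds with $\dim_{k}$ in place of $\corank$.
\end{enumerate}
\end{lemma}

\begin{proof}
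For $w \mid p$ let $U_{w}$ be the kernel of
$H^{1}(G_{w},M_{w}^{-}) \to H^{1}(I_{w},M_{w}^{-})$. By
inflation--restriction $U_{w} = H^{1}(G_{w}/I_{w},(M_{w}^{-})^{I_{w}})$, so
the Frobenius $\phi$ gives an exact sequence
\begin{equation} \label{eq:frob}
0 \to (M_{w}^{-})^{G_{w}} \to (M_{w}^{-})^{I_{w}} \xrightarrow{\phi-1}
(M_{w}^{-})^{I_{w}} \to U_{w} \to 0.
\end{equation}
The Selmer group is the inverse image of $\bigoplus_{w \mid p} U_{w}$ under
$\res$. Hence \eqref{eq:coneinf} yields an exact sequence
$$0 \to \bigoplus_{w \in W} (M_{w}^{-})^{G_{w}} \to \Ht^{1}(\Fi,M) \to
\Sel(\Fi,M) \to \bigoplus_{w \mid p} U_{w} \to \Ht^{2}(\Fi,M).$$
Both direct sums are cofinitely generated, which proves (a). For (b), take
coranks or dimensions in this sequence. By \eqref{eq:frob} the contributions
of $(M_{w}^{-})^{G_{w}}$ and $U_{w}$ cancel for each $w \mid p$.
\end{proof}

\section{Residual cohomology} \label{s2}

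A pro-$p$ group acting on a non-zero finite $p$-group has a non-zero fixed
point. Thus \eqref{eq:h0} gives $H^{0}(\Fi,\Delta)=0$, and both
$\Ht^{0}(F,\Delta)$ and $\Ht^{0}(\Fi,\Delta)$ vanish.

\begin{proposition} \label{prop:vanish}
If $\Ht^{1}(\Fi,\Delta)$ is finite, then $\Ht^{2}(\Fi,\Delta)=0$.
\end{proposition}

\begin{proof}
We first count over $F$. Both maps in
$$H^{2}(\GS,\Delta) \to \bigoplus_{v \in S} H^{2}(G_{v},\Delta) \to
\bigoplus_{v \in S} H^{2}(G_{v},\Delta_{v}^{-})$$
are surjective, the first by (T3) and \eqref{eq:h0} and the second because
$G_{v}$ has $p$-cohomological dimension $2$. We may therefore end
\eqref{eq:cone} at the local $H^{2}$. Taking the alternating sum of
dimensions and using (T1), (T2) and \eqref{eq:crit}, we get
\begin{align*}
\dim_{k} \Ht^{2}(F,\Delta) - \dim_{k} \Ht^{1}(F,\Delta)
&= \chi(\GS,\Delta) - \sum_{v \in S} \chi(G_{v},\Delta_{v}^{-}) \\
&= -[F:\Q]\,c + \sum_{v \mid p} [F_{v}:\Qp]\,c = 0.
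\end{align*}

Now choose a topological generator $\gamma$ of $\Gamma$, and define an
endomorphism $t$ of the filtered module $\Delta_{\infty}$ by
$(tf)(x) = f(\gamma x) - f(x)$. Its kernel is the module $\Delta$ of constant
functions. Any $f \in \Delta_{\infty}$ is invariant under translation by some
$\gamma^{p^{m}}$. Since $p\Delta=0$, this has two consequences. First,
$t^{p^{m}}f=0$. Second, the partial sums
$h(\gamma^{j}) = \sum_{0 \leq i<j} f(\gamma^{i})$ depend only on $j$ modulo
$p^{m+1}$, so they define $h \in \Delta_{\infty}$ with $th=f$. The same
applies to each $\Delta_{v}^{-}$, and so
$$0 \to \Delta \to \Delta_{\infty} \xrightarrow{t} \Delta_{\infty} \to 0$$
is an exact sequence of filtered modules. Its cohomology gives the exact
sequence
\begin{multline*}
0 \to \Ht^{1}(F,\Delta) \to \Ht^{1}(\Fi,\Delta) \xrightarrow{t}
\Ht^{1}(\Fi,\Delta) \\
\to \Ht^{2}(F,\Delta) \to \Ht^{2}(\Fi,\Delta)[t] \to 0.
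\end{multline*}
As $\Ht^{1}(\Fi,\Delta)$ is finite, its two occurrences cancel in the
alternating sum of dimensions, leaving
$$\dim_{k} \Ht^{2}(\Fi,\Delta)[t]
= \dim_{k} \Ht^{2}(F,\Delta) - \dim_{k} \Ht^{1}(F,\Delta) = 0.$$
So $t$ is injective on $\Ht^{2}(\Fi,\Delta)$. But a continuous cochain takes
finitely many values, so every class is killed by a power of $t$. Hence
$\Ht^{2}(\Fi,\Delta)=0$.
\end{proof}

By \eqref{eq:coneinf}, the conclusion implies that $H^{1}(\FS/\Fi,\Delta)$
maps onto $\bigoplus_{w \in W} H^{1}(G_{w},\Delta_{w}^{-})$. In
\cite[\S 2.3]{Weston} residual surjectivity is deduced from a lift to
characteristic zero, and the problem of proving it from $\Delta$ alone is
raised there.

\section{Nearly ordinary deformations} \label{s3}

\subsection{Filtrations} \label{s31}

Let $\rho : G_{F} \to \G(\O)$ be a lift of $\rhob$ representing an element of
$\H$, and enlarge $\Sigma$ to contain the places where $\rho$ ramifies. Let
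$T = \O^{n}$ with the action of $r \circ \rho$, and put $V = T \otimes K$ and
$A = T \otimes K/\O$.

That $\rho$ is nearly ordinary means that for each $v \mid p$ there is
$g_{v} \in \G(\O)$, congruent to $1$ modulo $\pi$, with
$g_{v}\rho(G_{v})g_{v}^{-1} \subseteq \B_{v}(\O)$. Let $L_{v} \subseteq T$ be
the direct summand of rank $n-c$ in the flag fixed by $\tilde{\B}_{v}$. Then
$T_{v}^{-} = T/r(g_{v})^{-1}L_{v}$ is an $\O$-free $G_{v}$-quotient of $T$.
The quotients $A_{v}^{-} = T_{v}^{-} \otimes K/\O$ make $A$ a filtered
module, and the Selmer group of \cite[\S\S 1.3, 3.2]{Weston} is
$$\Sel(\Fi,\rho,r) = \Sel(\Fi,A).$$
(Weston imposes deformation-theoretic conditions on $\rhob$ which make
$T_{v}^{-}$ independent of $g_{v}$. Our argument is valid for any choice of
the $g_{v}$.)

Since $g_{v} \equiv 1$, the reduction of $T_{v}^{-}$ is the quotient
$\Delta_{v}^{-}$ of $T/\pi T = \Delta$. We thus have an exact sequence of
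filtered modules
\begin{equation} \label{eq:kummer}
0 \to \Delta \to A \xrightarrow{\pi} A \to 0.
\end{equation}

\subsection{Local terms} \label{s32}

The following computation is standard; cf.\ \cite[\S 2]{GV} and
\cite[\S 3.2]{Weston}.

\begin{lemma} \label{lemma:local}
For a finite place $w \nmid p$ of $\Fi$,
$$\mult_{\omega} \Delta_{I_{w}} - \mult_{\omega} V_{I_{w}}
= \dim_{k} \Delta^{G_{w}} - \corank A^{G_{w}}.$$
This number is zero if $T$ is unramified at $w$.
\end{lemma}

\begin{proof}
The group $I_{w}$ is an extension of $\Zp(1)$ by a group of order prime to
$p$, and $G_{w}/I_{w}$ has order prime to $p$. For $M = \Delta$ or $A$ we
therefore have
$$H^{1}(G_{w},M) = H^{1}(I_{w},M)^{G_{w}}
= \Hom_{G_{w}}(\Zp(1),M_{I_{w}}).$$
Over $\Fi$ the cyclotomic character equals $\omega$, so this is the
$\omega$-eigenspace of $M_{I_{w}}$. Let $E$ be the $\omega$-eigenspace of
$T_{I_{w}}$. It is cut out by an idempotent, again because $G_{w}/I_{w}$ has
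order prime to $p$, so its formation commutes with tensor products. Thus
$H^{1}(G_{w},\Delta) \cong E \otimes k$ has dimension
$\mult_{\omega} \Delta_{I_{w}}$, while $H^{1}(G_{w},A) \cong E \otimes K/\O$
is divisible of corank $\mult_{\omega} V_{I_{w}}$. The exact sequence
$$0 \to A^{G_{w}}/\pi A^{G_{w}} \to H^{1}(G_{w},\Delta) \to
H^{1}(G_{w},A)[\pi] \to 0$$
shows that the multiplicities differ by
$\dim_{k} A^{G_{w}}/\pi A^{G_{w}}$, and \eqref{eq:corank} for $N=A^{G_{w}}$
gives the formula. If $T$ is unramified at $w$, then $E$ is free and the
multiplicities agree.
\end{proof}

\subsection{Iwasawa invariants} \label{s33}

\begin{proof}[Proof of Theorem~\ref{mt2}]
We have $H^{0}(\Fi,A)=0$, since its $\pi$-torsion is $H^{0}(\Fi,\Delta)=0$.
So Lemma~\ref{lemma:compare} applies to both $A$ and $\Delta$, and
\eqref{eq:kummer} gives an exact sequence
\begin{multline} \label{eq:main}
0 \to \Ht^{1}(\Fi,\Delta) \to \Ht^{1}(\Fi,A) \xrightarrow{\pi}
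\Ht^{1}(\Fi,A) \\
\to \Ht^{2}(\Fi,\Delta) \to \Ht^{2}(\Fi,A)[\pi] \to 0.
\end{multline}
Hence $\Ht^{1}(\Fi,A)$ is cofinitely generated if and only if
$\Ht^{1}(\Fi,\Delta)$ is finite. By Lemma~\ref{lemma:compare}(a), this says
that $\mu(\rho,r)=0$ if and only if $\Sel(\Fi,\Delta)$ is finite.

Suppose that these conditions hold. Then $\Ht^{2}(\Fi,\Delta)=0$ by
Proposition~\ref{prop:vanish}. By \eqref{eq:main}, $\Ht^{2}(\Fi,A)=0$ and
$\Ht^{1}(\Fi,A)$ is divisible, with
$$\corank \Ht^{1}(\Fi,A) = \dim_{k} \Ht^{1}(\Fi,\Delta).$$
Evaluating each side by Lemma~\ref{lemma:compare}(b), we obtain
$$\lambda(\rho,r) = \dim_{k} \Sel(\Fi,\Delta) + \sum_{w \in W'}
\bigl( \dim_{k} \Delta^{G_{w}} - \corank A^{G_{w}} \bigr).$$
Since $T$ is unramified outside $\Sigma$, Lemma~\ref{lemma:local} identifies
the last sum with $\sum_{v \nmid p} \delta_{v}(\rho,r)$.
\end{proof}

The group $\Sel(\Fi,\Delta)$ depends neither on $\rho$ nor on $\Sigma$.
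Theorem~\ref{mt1} follows on applying Theorem~\ref{mt2} first to $\rho_{0}$,
which shows that this group is finite, and then to each $\rho \in \H(r)$.

\end{document}
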